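# An integral test for compact support of super-Brownian motion with a Lévy catalyst

Claude

*Autonomous unpublished manuscript*

*AMS Subject Classification.* Primary 60J68; Secondary 60K37, 60G51, 34C11.

**Abstract.** Let $X$ be a super-Brownian motion on $\mathbb R$ whose branching rate is a stationary random measure $\Gamma$ with independent increments and Laplace exponent $\Phi$. Dawson, Li and Mueller gave sufficient conditions for the global support of $X$ to be compact, and other sufficient conditions for it to be noncompact. We give a necessary and sufficient condition, valid for every $\Phi$ and every critical branching mechanism. For quadratic branching it reads
$$\int^\infty\frac{dz}{z\log z\,\Phi(z)}<\infty .$$
When the condition fails, the whole line is occupied instantly. When it holds, we find the order of the distance covered in a short time $t$; for the gamma catalyst this is $t^{1/3}$. For power branching mechanisms we also characterize compactness for an arbitrary locally finite catalyst. The proofs locate the explosion point of a second order equation driven by $\Gamma$.

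**Contents**

1. Introduction
2. Lévy catalysts – main results
3. An abstract compact support criterion
4. Two estimates for the explosion point
5. Proof of the main results
6. Catalysts without independence

## 1 Introduction

The heat flow spreads mass over all of space at once, but critical branching can prevent this. Iscoe [10] showed that ordinary super-Brownian motion (SBM) stays in a compact set. Sheu [17] showed that, for a general critical branching mechanism $\psi$, this happens exactly under the Keller–Osserman condition
$$\int^\infty\Big(\int_0^u\psi(s)\,ds\Big)^{-1/2}du<\infty. \tag{1}$$

In this paper we find the exact condition when branching on the line is governed by a *catalyst*, that is, by a measure which may be random and singular. We begin with the model in which the question first arose.

### 1.1 Model 1: Lévy catalyst and quadratic branching

Let $\Gamma$ be a stationary random measure on $\mathbb R$ with independent increments and Laplace exponent $\Phi$. Typically it consists of countably many atoms, densely located and mostly very light. Given $\Gamma$, particles move as Brownian motions and branch at the atoms, at a rate proportional to weight times local time. Processes of this kind were introduced by Dawson and Fleischmann [1].

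Dawson, Li and Mueller [3] studied the *global support* of this process. They proved that it is compact for all stable catalysts, and they exhibited a very sparse Lévy catalyst for which it is not. Their conditions in the two directions are sufficient ones. We know of no characterization in the later literature. The criteria of Ren [16], Engländer and Pinsky [8], and Zhang and Zhou [18] concern branching rates which are functions, and do not apply to atomic catalysts.

We show that the global support is compact if and only if
$$\int^\infty\frac{dz}{z\log z\,\Phi(z)}<\infty. \tag{2}$$
The critical growth of $\Phi$ is therefore $\log\log z$. If (2) fails, every interval is visited by any positive time.

### 1.2 Model 2: Lévy catalyst and general branching

Conditions (1) and (2) are special cases of one test, our *main result* (Theorem 3). By a reduction due to Iscoe [10], and used for catalysts in [3], compactness is tied to the explosion of solutions of
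$$\tfrac12w''=\psi(w)\,\Gamma. \tag{3}$$

Here is the heuristic behind the test. Suppose that $w$ is near $e^y$, and freeze $\lambda=\psi(e^y)/e^y$. A block of length $\ell$ multiplies $w$ by roughly $1+\lambda\ell\,\Gamma(\text{block})$. The logarithm of this factor has mean of order one when
$$\ell\int_1^{\lambda\ell}\Phi(s)\,\frac{ds}s=1.$$
So $\log w$ should grow at the rate $r(y)=1/\ell$. This rate plays the role of the Lyapunov exponent of the linear equation with coefficient $\lambda\Gamma$, a model going back to Frisch and Lloyd [9] and Kotani [13]. One expects explosion exactly when $\int^\infty dy/r(y)<\infty$.

The difficulty is that the growth may come from rare, very large jumps. Near the threshold (2), a single atom can change $\log w$ by an amount comparable to $\log w$ itself.

To prove explosion we use infinitely many stages of finite total length, each matched to one scale of the catalyst. Dawson, Fleischmann and Mueller [2] use such a scheme, in time, to prove finite time extinction. Our stages lie in space, and each one doubles $\log w$. A stage is then large enough to absorb the biggest relevant jump, so Wald's identity loses only a constant.

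For the converse we construct a Lyapunov function of $(w,w')$. It tolerates an additional absorption term, which turns a global solution into instantaneous propagation.

### 1.3 Speed of propagation

Both estimates are quantitative. Together they give the order of the distance covered in a short time (Theorem 5).

For constant branching rate and power mechanisms this speed is well understood; see Dawson and Vinogradov [4] and Dhersin and Le Gall [5]. For general $\psi$, Zhang and Zhou [18] recently proved an upper bound, and noted that the known matching bounds depend on self-similarity. Our two-sided estimate needs no scaling and covers constant branching rate in every dimension. It shows that sparse catalysts, and nearly linear mechanisms, produce superdiffusive speeds.

### 1.4 Model 3: catalysts without independence

For $\psi(u)=u^q$ we dispense with independence. An arbitrary deterministic catalyst is decided by a root test for iterated integrals (Theorem 12). A stationary ergodic catalyst is decided by a local condition on the masses of a shrinking sequence of intervals (Theorem 13).

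### 1.5 Outline

Section 2 introduces the process and states the results for Lévy catalysts. Section 3 reduces support questions to an ordinary differential equation, for a fixed catalyst. Section 4 contains the two estimates for its explosion point, and Section 5 combines them. Section 6 treats Model 3.

## 2 Lévy catalysts – main results

### 2.1 Preliminaries

Fix a critical *branching mechanism*
$$\psi(u)=\beta u^2+\int_0^\infty(e^{-us}-1+us)\,n(ds),\qquad \beta\ge0,\quad\int (s\wedge s^2)\,n(ds)<\infty,$$
with $\psi\not\equiv0$. It is increasing and locally Lipschitz. The function $g(u):=\psi(u)/u$ is smooth, strictly increasing and concave on $(0,\infty)$, with $g(0+)=0$. In particular, $g(u)\le g(1)u$ for $u\ge1$.

Let $W$ be standard Brownian motion on $\mathbb R$, with laws and expectations $\Pi_x$ and local times $L_t(x)$. A *catalyst* is a locally finite measure $\Gamma$ on $\mathbb R$. Its collision local time with $W$ is
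$$K(t):=\int L_t(x)\,\Gamma(dx).$$
We write $\langle\mu,f\rangle$ for $\int f\,d\mu$. The notation $\asymp$ means comparable up to constant factors in the relevant limit.

All our comparison arguments use the following observation.

**Lemma 1 (comparison by stopping).** *Let $T$ be a bounded stopping time. Let $D$ be a continuous adapted process on $[0,T]$ which is bounded above and has constant $D_0$. Put $\sigma:=\inf\{s:D_s\le0\}\wedge T$. If $D$ is a local submartingale on $[0,\sigma]$, then $D_0\le\Pi_xD_T^+$.*

*Proof.* We may assume $D_0>0$. Then $D$ is bounded on $[0,\sigma]$, so $D_0\le\Pi_xD_\sigma$. Finally, $D_\sigma=0$ on $\{\sigma<T\}$. ∎

### 2.2 SBM with catalyst $\Gamma$

Let $X$ be the superprocess with motion $W$, mechanism $\psi$ and branching rate functional $K$. Write $P^\Gamma_\mu$ for its law when started from a finite measure $\mu$, and put $Y_t:=\int_0^tX_s\,ds$. We only need the following description.

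**Lemma 2 (occupation measure).** *For bounded measurable $f\ge0$,*
$$P_\mu^\Gamma\exp\langle Y_t,-f\rangle=\exp\langle\mu,-v_f(t,\cdot)\rangle. \tag{4}$$
*The function $v=v_f$ is continuous, and $0\le v(t,\cdot)\le t\|f\|_\infty$. Moreover,*
$$v(t-s,W_s)+\int_0^sf(W_u)\,du-\int_0^s\psi\big(v(t-u,W_u)\big)K(du),\qquad0\le s\le t, \tag{5}$$
*is a local martingale.*

*Proof.* If $\Gamma$ is finite, then $\sup_x\Pi_xK(t)\to0$ as $t\downarrow0$. In this case the existence of $X$ and formula (4) are standard [6, 7, 14], with $v$ the nonnegative locally bounded solution of
$$v(t,x)=\Pi_x\Big[\int_0^tf(W_u)\,du-\int_0^t\psi\big(v(t-u,W_u)\big)K(du)\Big].$$
Continuity follows because $v$ is a difference of one-dimensional heat potentials. The Markov property gives (5).

A general catalyst is handled by localization. Let $v^N$ correspond to the restriction of $\Gamma$ to $[-N,N]$. Apply Lemma 1 to $\pm(v^N-v^{N'})(t-s,W_s)$. For $N'\ge N$ this gives
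$$|v^N-v^{N'}|(t,x)\le t\|f\|_\infty\,\Pi_x\big(\max_{s\le t}|W_s|\ge N\big).$$
The same argument bounds the log-Laplace functionals of finite-dimensional distributions, uniformly in the choice of times in $[0,t]$. So the localized processes converge in law to a stochastically continuous Markov process. We take $X$ to be a measurable version of it. By the uniformity of the bounds, all assertions pass to the limit. ∎

By (4), $v_f$ is nondecreasing in $t$ and in $f$. For an open interval $J$, put $V_J:=\lim_{\theta\uparrow\infty}v_{\theta1_J}$. Then
$$P_\mu^\Gamma\big(Y_t(J)=0\big)=\exp\langle\mu,-V_J(t,\cdot)\rangle. \tag{6}$$
Let $\mathcal R_t$ be the closed support of $Y_t$. The *global support* $\mathcal R$ is the closure of $\bigcup_t\mathcal R_t$.

### 2.3 Main result: the integral test

A *Lévy catalyst* $(\Gamma,\mathbb P)$ is a random measure with
$$\mathbb E\exp\langle\Gamma,-f\rangle=\exp\Big[-\int\Phi(f(x))\,dx\Big],\qquad\Phi(z)=bz+\int_0^\infty(1-e^{-z\alpha})\,\nu(d\alpha).$$
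Here $b\ge0$, $\int(1\wedge\alpha)\,\nu(d\alpha)<\infty$ and $\Phi\not\equiv0$. Thus $\Gamma$ is $b\,dx$ plus atoms whose positions and weights form a Poisson process of intensity $dx\,\nu(d\alpha)$. No moment condition is imposed.

Put
$$\Lambda(z):=\int_1^z\Phi(s)\,\frac{ds}s,\qquad z\ge1.$$
For $y\ge0$, define $z(y)>1$ and the *growth rate* $r(y)>0$ by
$$r(y)=\Lambda(z(y)),\qquad z(y)\,r(y)=g(e^y). \tag{7}$$
The map $z\mapsto z\Lambda(z)$ has positive derivative and increases from $0$ to $\infty$. So both functions are well defined, smooth and strictly increasing.

**Theorem 3 (integral test).** *For $\mathbb P$-almost all $\Gamma$ the following holds.*

**(a) (compact support)** *If*
$$\int_0^\infty\frac{dy}{r(y)}<\infty, \tag{8}$$
*then $\mathcal R$ is compact $P^\Gamma_\mu$-a.s., for every finite $\mu$ of compact support.*

**(b) (instantaneous propagation)** *If (8) fails, then $P_\mu^\Gamma(\mathcal R_t=\mathbb R\text{ for all }t>0)=1$ for every finite $\mu\ne0$.*

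For Lebesgue measure, (7) becomes $r(r+1)=g(e^y)$, and (8) is equivalent to Sheu's condition (1). For Model 1 we obtain the following.

**Corollary 4 (power-like branching).** *Suppose that $\psi(u)\ge u^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $u$. Then (8) is equivalent to (2).*

### 2.4 The speed of the support

Assume (8), and set
$$L(\kappa):=\int_0^\infty\frac{dy}{\kappa+r(y)},\qquad S(t):=\inf_{\kappa>0}\{\kappa t+L(\kappa)\}.$$
Let $R_t:=\sup\mathcal R_t$. Let $\mathbf P$ be the average of $P^\Gamma_{\delta_0}$ over the catalyst.

**Theorem 5 (speed of propagation).** *Under (8) there is a constant $C$ such that, for all $\theta\ge1$,*
$$\limsup_{t\downarrow0}\ \mathbf P\big(R_t/S(t)\notin[\theta^{-1},\theta]\big)\le C/\theta.$$

The table lists some cases, with $\delta,\eta>0$ and $0<\gamma\le1$. The gamma catalyst is the second row with $\delta=1$.

| $\psi(u)\asymp$ | $\Phi(z)\asymp$ | $r(y)\asymp$ | compact iff | $S(t)\asymp$ |
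|---|---|---|---|---|
| $u^2$ | $z^\gamma$ | $e^{\gamma y/(1+\gamma)}$ | always | $\sqrt{t\log(1/t)}$ |
| $u^2$ | $(\log z)^\delta$ | $y^{1+\delta}$ | always | $t^{\delta/(1+2\delta)}$ |
| $u^2$ | $(\log\log z)^\delta$ | $y(\log y)^\delta$ | $\delta>1$ | $(\log(1/t))^{1-\delta}$ |
| $u(\log u)^\eta$ | $z^\gamma$ | $y^m,\ m=\frac{\eta\gamma}{1+\gamma}$ | $\eta>1+1/\gamma$ | $t^{(m-1)/(2m-1)}$ |

Each coordinate projection of an SBM on $\mathbb R^d$ with constant branching rate is a one-dimensional SBM with the same mechanism. So Theorem 5 with $\Phi(z)=z$ also gives the order of the radius of $\mathcal R_t$ in every dimension, for every $\psi$ satisfying (1).

## 3 An abstract compact support criterion

Throughout this section $\Gamma$ is a fixed catalyst.

### 3.1 The barrier equation

Fix a starting point $a$ and *data* $w_0,p\ge0$. Let $h\ge0$ be nondecreasing and locally Lipschitz on $[w_0,\infty)$. For $x\ge a$ consider
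$$w(x)=w_0+p(x-a)+2\int_{(a,x]}(x-s)\big[\psi(w(s))\,\Gamma(ds)+h(w(s))\,ds\big]. \tag{9}$$
Picard iteration gives a unique maximal solution, on an interval $[a,\zeta)$. It is convex and nondecreasing, and it depends monotonically on the affine term in (9). We write $w'$ for its right derivative.

If $\zeta<\infty$, then $w(\zeta-)=\infty$. We then say that $w$ *explodes*, and we put $w=\infty$ on $[\zeta,\infty)$.

By the Itô–Tanaka formula,
$$w(W_s)-\int_0^s\psi(w(W_u))\,K(du)-\int_0^sh(w(W_u))\,du \tag{10}$$
is a local martingale while $W$ stays in $(a,\zeta)$.

### 3.2 Upper and lower barriers

**Proposition 6 (upper barrier).** *Let $h=0$, $w_0>0$ and $p=0$, and suppose that $\zeta<\infty$. Then*
$$V_{(\zeta,\infty)}(t,x)\le w_0\,\Pi_x\big(\max_{s\le t}W_s\ge a\big),\qquad x\le a,\ t>0.$$

*Proof.* Extend $w$ by the constant $w_0$ to the left of $a$. Then $w''\le2\psi(w)\Gamma$ on $(-\infty,\zeta)$, so (10) is a local supermartingale there.

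Let $v=v_{\theta1_{(\zeta,\infty)}}$, and choose $c\in(a,\zeta)$ with $w(c)>\theta t$. Apply Lemma 1 to
$$D_s=v(t-s,W_s)-w(W_s),$$
with $T$ the minimum of $t$ and the hitting time of $c$. The drift of $D$ is nonnegative while $D>0$, and $D_T\le0$. Hence $v(t,a)\le w_0$ for every $t$.

By (5), $v(t-s,W_s)$ is a bounded submartingale until $W$ hits $a$, and it vanishes at $s=t$. This gives the claimed bound for $v$. Let $\theta\uparrow\infty$. ∎

For lower bounds we need infinite boundary values.

**Lemma 7 (mass at the starting point).** *If $J$ is an open interval and $c\in J$, then $V_J(t,c)=\infty$ for all $t>0$.*

*Proof.* Let $\tau$ be the exit time from a bounded open neighborhood of $c$ in $J$. Then $\Pi_cK(\tau)<\infty$. For $f=(\lambda/\delta)1_J$ we have $v_f\le\lambda$ up to time $\delta$. Optional stopping in (5) gives, for $\delta\le t$,
$$V_J(t,c)\ge v_f(\delta,c)\ge\frac\lambda\delta\,\Pi_c(\tau\wedge\delta)-\psi(\lambda)\,\Pi_cK(\tau\wedge\delta).$$
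The right side tends to $\lambda$ as $\delta\downarrow0$, and $\lambda$ is arbitrary. ∎

Call a nondecreasing $C^1$ function $\rho:[0,\infty)\to[1,\infty)$ a *gauge* if
$$T_\rho:=\int_0^\infty\rho(y)^{-2}\,dy<\infty.$$
Associate with it the additional absorption $h_\rho(u):=u\,\rho(\log u)^2$, $u\ge1$.

The gauges used to prove Theorem 3(b) give terms $h_\rho$ for which $\phi'=-h_\rho(\phi)$ comes down from infinity although the Keller–Osserman condition fails. For the heat equation with such absorption, see Nguyen and Véron [15].

**Proposition 8 (lower barrier).** *Let $\rho$ be a gauge, and let $w$ solve (9) with $h=h_\rho$ and $w_0=1$. If $a<c<\zeta$ and $J$ is an open interval containing $c$, then*
$$V_J(t,x)\ge p(x-a),\qquad a\le x\le c,\quad t>T_\rho.$$

*Proof.* By Lemma 7 we can choose $f=\theta1_J$ such that $v=v_f$ satisfies $v(s,c)\ge w(c)$ for all $s\ge t-T_\rho$.

Define $\phi$ on $(0,T_\rho]$ by
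$$\int_{\log\phi(s)}^\infty\rho(y)^{-2}\,dy=s.$$
Then $\phi'=-h_\rho(\phi)$, $\phi(0+)=\infty$ and $\phi\ge\phi(T_\rho)=1$. Pick $\delta\in(0,T_\rho)$ with $\phi(\delta)\ge w(c)$.

Let $T$ be the minimum of $T_\rho-\delta$ and the exit time from $(a,c)$, and put
$$D_s=w(W_s)-\phi(T_\rho-s)-v(t-s,W_s).$$
By (5) and (10), the drift of $D$ is
$$[\psi(w)-\psi(v)]\,K(ds)+[h_\rho(w)-h_\rho(\phi)+f]\,ds.$$
It is nonnegative while $D>0$, because then $w>v$ and $w>\phi$.

We also have $D_T\le0$. This follows from $w(a)=1$ if $W_T=a$, from the choice of $\theta$ if $W_T=c$, and from the choice of $\delta$ otherwise. Lemma 1 now gives
$$v(t,x)\ge w(x)-1\ge p(x-a).\qquad∎$$

### 3.3 The criterion

**Theorem 9 (abstract criterion).** *The following are equivalent.*

**(i)** *For every finite $\mu$ of compact support, $\mathcal R$ is bounded above $P_\mu^\Gamma$-a.s.*

**(ii)** *For all $a\in\mathbb R$ and $p>0$, the solution of (9) with $h=0$ and data $(0,p)$ explodes.*

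*Proof.* 1° (*(ii) implies (i)*) Let $\mu$ be supported by $(-\infty,a]$, and let $w$ have data $(\varepsilon,0)$ at $a$. Condition (ii) forces $\Gamma$ to charge $(a,\infty)$. So either $w$ explodes or $w'(a')>0$ for some $a'>a$. In the latter case $w$ dominates the solution with data $(0,w'(a'))$ at $a'$, and again it explodes.

By Proposition 6 and (6), letting $t\uparrow\infty$,
$$P_\mu^\Gamma\big(\mathcal R\subset(-\infty,\zeta]\big)\ge e^{-\varepsilon\mu(\mathbb R)}.$$
Let $\varepsilon\downarrow0$.

2° (*(i) implies (ii)*) Suppose that a solution $w$ with data $(0,p)$ at $a$ does not explode. Fix $a<x<c<c'$, and let $J=(c,\infty)$. By Lemma 7, some $v=v_{\theta1_J}$ satisfies $v(1,c')\ge w(c')$.

Apply Lemma 1 to $w(W_s)-v(t-s,W_s)$, stopped at time $t-1$ or at the exit time $\tau$ from $(a,c')$. We get
$$V_J(t,x)\ge w(x)-w(c')\,\Pi_x(\tau>t-1).$$
Let $t\uparrow\infty$ and then $c\uparrow\infty$. By (6),
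$$P^\Gamma_{\delta_x}(\mathcal R\text{ is bounded above})\le e^{-w(x)}<1.\qquad∎$$

Boundedness below is treated by reflecting $\Gamma$.

## 4 Two estimates for the explosion point

Now $\Gamma$ is a Lévy catalyst. The solution of (9) is adapted to the filtration of the subordinator $x\mapsto\Gamma((a,x])$, $x\ge a$. We shall use the elementary inequalities
$$\log(1+t)\le\int_0^t(1-e^{-s})\,\frac{ds}s\le2\log(1+t),\qquad t\ge0. \tag{11}$$
They follow by comparing the integrand with $1/(1+s)$.

### 4.1 Explosion in stages

**Proposition 10 (mean distance to explosion).** *Assume (8). There is $y_*$ such that, for $y\ge y_*$, the solution of (9) with $h=0$ and data $(e^y,0)$ satisfies*
$$\mathbb E(\zeta-a)\le48\int_{y/2}^\infty\frac{dk}{r(k)}.$$

*Proof.* By (8), both $r(y)$ and $z(y)$ tend to infinity. Choose $y_*>0$ with $z(y_*)\ge2$, $r(y_*)\ge1$ and $e^{y_*}\ge g(1)$. Then (7) gives
$$2\le z(y)\le g(e^y)\le e^{2y},\qquad y\ge y_*. \tag{12}$$

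1° (*one block*) Fix $y\ge y_*$, and suppose that $w(x_0)\ge e^y$. Put
$$z=z(y),\qquad\ell=1/r(y),\qquad x_i=x_0+2i\ell,\qquad G_i=\Gamma\big((x_{i-1},x_{i-1}+\ell]\big).$$
The catalyst in the first half of the $i$-th block raises $w'$ to at least $2\psi(w(x_{i-1}))G_i$. This slope acts throughout the second half. Since $g(e^y)\ell=z$,
$$w(x_i)\ge w(x_{i-1})(1+zG_i). \tag{13}$$

2° (*truncated increments*) Introduce the i.i.d. variables
$$\xi_i:=\int_1^z(1-e^{-sG_i})\,\frac{ds}s.$$
By (11) and (12),
$$0\le\xi_i\le2y,\qquad\xi_i\le2\log(1+zG_i). \tag{14}$$
Concavity of $\Phi$ gives $\Lambda(z)\ge(1-1/z)\Phi(z)\ge\Phi(z)/2$. Since $\ell\Lambda(z)=1$, it follows that $\ell\Phi(s)\le2$ for $s\le z$. As $1-e^{-t}\ge t/3$ on $[0,2]$,
$$\mathbb E\xi_i=\int_1^z\big(1-e^{-\ell\Phi(s)}\big)\frac{ds}s\ge\frac{\ell\Lambda(z)}3=\frac13. \tag{15}$$

3° (*one stage*) Let $N$ be the first index with $\xi_1+\dots+\xi_N\ge2y$. By (13) and (14), $w(x_N)\ge e^{2y}$. The stopped sum is at most $4y$, so Wald's identity and (15) give $\mathbb EN\le12y$. Therefore
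$$\mathbb E(x_N-x_0)\le\frac{24y}{r(y)}\le48\int_{y/2}^y\frac{dk}{r(k)}.$$

4° (*conclusion*) Start at $x_0=a$, and run consecutive stages at the levels $y,2y,4y,\dots$. Each stage ends at a stopping time of the subordinator. By the strong Markov property, the estimate of step 3° applies to every stage.

After $j$ stages we have $\log w\ge2^jy$. Hence $\zeta-a$ is at most the total length of all stages. Summing their means proves the claim. ∎

### 4.2 A Lyapunov function

Let $\rho$ be a gauge. For $u\ge1$ and $p\ge0$, let $U=U(u,p)\ge0$ be the unique solution of
$$e^U=u+\frac p{\rho(U)}. \tag{16}$$
The function $U$ is $C^1$, by the implicit function theorem, and is nondecreasing in both variables. For $A>0$ put
$$c_A:=5+2b+2\int_{(0,A]}\alpha\,\nu(d\alpha).$$

**Proposition 11 (no early explosion).** *Let $\rho\ge r$ be a gauge. Let $w$ solve (9) with $h=h_\rho$ and data $(1,p)$. Then, for all $A,d>0$,*
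$$\mathbb P(\zeta\le a+d)\le d\,\nu\big((A,\infty)\big)+c_A\,d\,\Big(\int_{U(1,p)}^\infty\frac{dy}{\rho(y)}\Big)^{-1},$$
*with the convention $1/\infty=0$.*

*Proof.* The first term bounds the probability that $(a,a+d]$ contains an atom heavier than $A$. So we may delete all such atoms, keeping the functions $\Lambda$, $z$ and $r$ of the original catalyst.

1° (*increments*) Put
$$H(u,p):=\int_0^{U(u,p)}\frac{dy}{\rho(y)}.$$
Write $U=U(u,p)$. For $\delta_1,\delta_2\ge0$, define $U'\ge U$ by
$$e^{U'}=u+\delta_1+\frac{p+\delta_2}{\rho(U)}.$$
Since $\rho(U')\ge\rho(U)$, equation (16) shows that $U(u+\delta_1,p+\delta_2)\le U'$. Hence
$$0\le H(u+\delta_1,p+\delta_2)-H(u,p)\le\frac1{\rho(U)}\log\Big(1+e^{-U}\Big[\delta_1+\frac{\delta_2}{\rho(U)}\Big]\Big). \tag{17}$$

2° (*drift*) Consider the nondecreasing process $H_x:=H(w(x),w'(x))$. Abbreviate
$$U=U(w(x),w'(x-)),\qquad\rho=\rho(U),\qquad z=z(U).$$
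From (16), (7) and $r\le\rho$ we obtain
$$w\le e^U,\qquad w'(x-)\le\rho e^U,\qquad h_\rho(w)\le\rho^2e^U,\qquad\psi(w)\le z\rho e^U.$$
The process $w'$ has an absolutely continuous part with density $2h_\rho(w)+2b\psi(w)$. It jumps by $2\alpha\psi(w)$ at an atom of weight $\alpha$.

By (17), the absolutely continuous part of $H_x$ has density at most
$$\frac{e^{-U}}\rho\Big[w'+\frac{2h_\rho(w)+2b\psi(w)}\rho\Big]\le3+\frac{2bz}\rho.$$
Its jump at an atom of weight $\alpha$ is at most
$$\frac1\rho\log(1+2\alpha z)\le\frac2\rho\log(1+\alpha z).$$
By (11),
$$\log(1+\alpha z)\le\alpha+\int_1^z(1-e^{-\alpha s})\,\frac{ds}s.$$
Consequently,
$$bz+\int_{(0,A]}\log(1+\alpha z)\,\nu(d\alpha)\le b+\int_{(0,A]}\alpha\,\nu(d\alpha)+\Lambda(z).$$
Now $\Lambda(z)=r(U)\le\rho$ and $\rho\ge1$. So the compensator of $H_x$ has density at most $c_A$.

3° (*stopping*) For $N>U(1,p)$, let $\tau_N$ be the first point at which $U(w,w')\ge N$. Step 2° gives
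$$\mathbb E\big[H_{\tau_N\wedge(a+d)}-H_a\big]\le c_Ad.$$
On $\{\zeta\le a+d\}$ we have $\tau_N<\zeta$, because $U\ge\log w$. Thus
$$\mathbb P(\zeta\le a+d)\int_{U(1,p)}^N\frac{dy}{\rho(y)}\le c_Ad.$$
Let $N\uparrow\infty$. ∎

## 5 Proof of the main results

### 5.1 Proof of the integral test

1° (*compact support*) Assume (8). By Proposition 10, almost surely the solution with $h=0$ and data $(e^{y_*},0)$ explodes from every integer starting point.

A solution with data $(0,p)$, $p>0$, is at least $p(x-a)$. So it exceeds $e^{y_*}$ at some integer, and by monotonicity it explodes too. Theorem 9 shows that $\mathcal R$ is bounded above. The law of $\Gamma$ is invariant under reflection, so $\mathcal R$ is also bounded below. This proves Theorem 3(a).

2° (*choice of gauge*) Suppose that (8) fails. For an integer $\kappa\ge1$, let
$$\rho(y)=r(y)+\kappa(1+y).$$
This is a gauge, with $T_\rho\le\kappa^{-2}$.

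We claim that $\int^\infty dy/\rho=\infty$. Otherwise
$$\frac y{2\rho(y)}\le\int_{y/2}^y\frac{dk}{\rho(k)}\to0.$$
Then $r\ge\rho/2$ for large $y$, and (8) would hold.

3° (*instantaneous propagation*) Apply Proposition 11 and let $A\uparrow\infty$. Almost surely, the solution with $h=h_\rho$ and data $(1,p)$ does not explode, for all integers $a$, $p\ge1$ and $\kappa\ge1$.

Fix such a catalyst, an open interval $J$, a time $t>0$ and a point $x<\sup J$. Choose $c\in J$ with $c>x$, an integer $a<x$, and $\kappa$ with $\kappa^{-2}<t$. Proposition 8 gives $V_J(t,x)\ge p(x-a)$ for every $p$. Hence $V_J(t,x)=\infty$.

By reflection, the same holds for $x>\inf J$, and therefore for all $x$. By (6), $Y_t(J)>0$ almost surely whenever $\mu\ne0$. Taking rational $t$ and rational intervals $J$ proves Theorem 3(b). ∎

*Proof of Corollary 4.* Concavity gives $\Lambda(z)\le\Phi(1)z$. So, for large $y$, (7) implies
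$$z(y)\le g(e^y)\le\Phi(1)z(y)^2.$$
Since $e^{\varepsilon y}\le g(e^y)\le e^{2y}$ for large $y$, we get $\varepsilon y/3\le\log z(y)\le2y$. Moreover,
$$\tfrac k2\,\Phi(e^{k/2})\le\Lambda(e^k)\le k\,\Phi(e^k).$$
Thus $r(y)$ lies between the values of $k\Phi(e^k)$ at $k=\varepsilon y/6$ and at $k=2y$. So (8) is equivalent to
$$\int^\infty\frac{dk}{k\,\Phi(e^k)}<\infty,$$
which is (2). ∎

### 5.2 Proof of the speed estimate

The function $L$ is positive and decreases to $0$. Hence $S(t)\to0$ as $t\downarrow0$.

1° (*upper bound*) Choose $\kappa=\kappa(t)$ with $\kappa t+L(\kappa)\le2S(t)$. Then $\kappa\to\infty$ as $t\downarrow0$. For small $t$, define $y$ by $r(y)=\kappa$; then $y\to\infty$ as well.

Splitting the integral $L(\kappa)$ at $y$ gives
$$\frac y\kappa+\int_y^\infty\frac{dk}{r(k)}\le2L(\kappa)\le4S(t).$$
Put $a=3y/\kappa+\kappa t/2$, so that $a\le13S(t)$. Let $w$ solve (9) with $h=0$ and data $(e^{2y},0)$ at $a$. By Proposition 10,
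$$\mathbb E\zeta\le13S(t)+192S(t)=205S(t).$$
Proposition 6 and the exponential maximal inequality give
$$V_{(\zeta,\infty)}(t,0)\le e^{2y}e^{-\kappa a+\kappa^2t/2}=e^{-y}.$$
By (6) and Markov's inequality,
$$\mathbf P\big(R_t>\theta S(t)\big)\le205/\theta+e^{-y}.$$

2° (*lower bound*) For small $t$, now choose $\kappa$ such that $\rho=\kappa+r$ satisfies $T_\rho=t/2$. Again $\kappa\to\infty$ as $t\downarrow0$. Write $L=L(\kappa)$. We have
$$\kappa t=2\kappa T_\rho\le2L,$$
so $S(t)\le3L$. Also $L\to0$, and
$$\kappa L=\int_0^\infty\frac{\kappa\,dy}{\kappa+r(y)}\to\infty.$$

Fix $N>0$, and put $R=3L/\theta$, so that $R\ge S(t)/\theta$. Let $w$ solve (9) with $h=h_\rho$ and data $(1,N/R)$ at $a=-R$. By (16), $U_0:=U(1,N/R)$ satisfies
$$e^{U_0}\le1+\frac{N\theta}{3\kappa L}\to1.$$
Hence, for small $t$,
$$\int_{U_0}^\infty\frac{dy}{\rho(y)}\ge L-\frac{U_0}\kappa\ge\frac L2.$$
Proposition 11 with $A=1$ and $d=3R$ gives
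$$\mathbb P(\zeta\le2R)\le18c_1/\theta+o(1).$$

On $\{\zeta>2R\}$, apply Proposition 8 with $c=2R$ and $J=(R,\infty)$. It yields $V_J(t,0)\ge N$. Therefore
$$\limsup_{t\downarrow0}\ \mathbf P\big(R_t<S(t)/\theta\big)\le18c_1/\theta+e^{-N}.$$
Letting $N\uparrow\infty$ completes the proof of Theorem 5. ∎

## 6 Catalysts without independence

In this section $\psi(u)=u^q$ with $1<q\le2$, and $h=0$. We state the criteria for boundedness above. Compactness holds exactly when the criterion holds for both $\Gamma$ and its reflection.

### 6.1 An arbitrary catalyst

For $a\in\mathbb R$ and $x\ge a$, define
$$\mathcal Af(x):=2\int_{(a,x]}(x-s)f(s)^q\,\Gamma(ds),\qquad f_0(x):=x-a,\qquad f_{j+1}:=\mathcal Af_j,$$
and put
$$\Theta_a:=\sup_{x>a}\ \limsup_{j\to\infty}f_j(x)^{1/q^j}.$$
Root tests of this kind for superlinear integral equations appear in Kalton and Verbitsky [11].

**Theorem 12 (root test).** *Let $\Gamma$ be any locally finite measure. Then $\mathcal R$ is a.s. bounded above for every finite initial measure of compact support if and only if $\Theta_a=\infty$ for every $a$.*

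*Proof.* We check condition (ii) of Theorem 9. Suppose that $w=pf_0+\mathcal Aw$ is finite on $[a,\infty)$. By induction, $w\ge p^{q^j}f_j$ for every $j$. Hence $\Theta_a\le1/p$.

Conversely, let $\Theta_a<1/\theta$. Then
$$F:=\sum_{j\ge0}2^{-j-1}\theta^{q^j}f_j$$
is finite and nondecreasing on $[a,\infty)$. Jensen's inequality gives $\mathcal AF\le2F-\theta f_0$. With $c=2^{-1/(q-1)}$ it follows that
$$\tfrac12c\theta f_0+\mathcal A(cF)\le cF.$$
So the Picard iterates for the data $(0,c\theta/2)$ stay below $cF$, and that solution does not explode. ∎

### 6.2 Stationary ergodic catalysts

For $x<x'$ put
$$M(x,x'):=\int_{(x,x']}(x'-s)\,\Gamma(ds).$$
Call a bounded sequence $x_0<x_1<\cdots$ a *ladder* for $\Gamma$ if
$$\sum_{j\ge0}q^{-j}\log^+\frac1{M(x_j,x_{j+1})}<\infty.$$
For the literature on explosion for Emden–Fowler equations with function coefficients, see [12].

**Theorem 13 (ladder criterion).** *Let $\Gamma$ be a stationary ergodic random measure. The event that $\Gamma$ has a ladder has probability $0$ or $1$. For almost every $\Gamma$, condition (i) of Theorem 9 holds if and only if $\Gamma$ has a ladder.*

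*Proof.* On a bounded interval, the affine term in (9) is dominated by a constant. So some solution explodes if and only if a solution with data $(w_0,0)$ at $a$ explodes, for some integers $a$ and $w_0\ge1$. Call this event $B$. It is measurable and shift invariant. We first show that $B$ occurs exactly when there is a ladder.

1° (*a ladder forces explosion*) Take data $(w_0,0)$ at $x_0$, and write $M_j=M(x_j,x_{j+1})$. By (9), $w(x_{j+1})\ge M_jw(x_j)^q$. Iterating,
$$q^{-j}\log w(x_j)\ge\log w_0-\sum_{i\ge0}q^{-i-1}\log^+(1/M_i).$$
For large $w_0$ the right side is positive. Then $w(x_j)\to\infty$ along a bounded sequence, so $w$ explodes.

2° (*explosion yields a ladder*) Let $w$ have data $(w_0,0)$ at $a$ and explode at $\zeta$. Let $t_k$ be the first point at which $w=2^kw_0$. For $k\ge1$, equation (9) gives
$$2^{k-1}w_0\le2\sum_{i<k}(2^{i+1}w_0)^q\,M(t_i,t_k).$$
Since $\sum(i+1)^{-2}<\infty$, we can assign to each $k\ge1$ a *parent* $i<k$ with
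$$M(t_i,t_k)\ge c\,\frac{2^{k-qi}}{(i+1)^2}, \tag{18}$$
where $c>0$ does not depend on $k$.

The left side of (18) is at most $M(a,\zeta)<\infty$. Hence $k+1\le C(i+1)$ for some constant $C$, and every index has finitely many children. By König's lemma there is an infinite line of descent $0=i_0<i_1<\cdots$. Along it, $i_j+1\le C^j$.

Put $x_j=t_{i_j}$. By (18),
$$\log_2(1/M_j)\le qi_j-i_{j+1}+2j\log_2C+\log_2(1/c).$$
The terms $q^{-j}(qi_j-i_{j+1})$ telescope, and their partial sums are nonpositive. So the partial sums of $\sum q^{-j}\log(1/M_j)$ are bounded above. Since $\log(1/M_j)$ is bounded below, $(x_j)$ is a ladder.

3° (*ergodicity*) The probability of $B$ is $0$ or $1$. If it is $0$, no solution explodes, and condition (ii) of Theorem 9 fails.

If it is $1$, then by stationarity there is $w_0$ such that the data $(w_0,0)$ at the origin explode with positive probability. By the ergodic theorem, almost surely the same data explode from arbitrarily large starting points. Every solution with data $(0,p)$, $p>0$, eventually exceeds $w_0$, and so it explodes. Thus (ii) holds. ∎

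**Remark 14 (one-sided confinement).** Without independence the two directions can behave differently. Put an atom of weight $2^{-j}$ at $1-2^{-j}$ for each $j\ge1$. Extend this measure with period $1$, and shift it by a uniform random amount.

Before the shift, the points $x_j=1-3\cdot2^{-j-1}$, $j\ge1$, satisfy $M(x_j,x_{j+1})=4^{-j-1}$. So they form a ladder. The reflected catalyst has no ladder, because the atoms of $\Gamma$ accumulate only from the left. Hence the global support is almost surely bounded above, while for some point mass as initial state it is unbounded below with positive probability. ◇
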